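\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Raman Transfer of SIT Solitons with Unequal Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known exact solutions for Raman transfer of a self-induced transparency soliton require equal couplings on the two transitions of a lambda medium. We remove this requirement for a broad inhomogeneous line with mixed ground states. For any coupling ratio we find the Stokes gain in closed form, and we prove that its sign decides the nonlinear evolution. Below threshold the pump soliton is asymptotically stable. Above threshold, generic weak seeds of any shape lead to one universal transfer solution. For nearly equal couplings we prove that this solution ends on a single Stokes soliton, and we find its width, which can greatly exceed that of the pump. Just as the gain changes sign the medium becomes bistable, and we find the critical seed.
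\end{abstract}

\section{Introduction}

McCall and Hahn discovered that a $2\pi$ sech pulse crosses a resonant two-level absorber without loss \cite{mh}. Inverse scattering later explained how this soliton of self-induced transparency (SIT) emerges from a general input \cite{akn}. A third level opens new possibilities. The soliton can travel as a matched pair of pulses \cite{ke}, or it can hand its energy to the second transition, as in the exact solutions of Bol'shov et al.\ \cite{bol85} and of Park and Shin \cite{ps}.

Clader and Eberly solved this Raman transfer problem for a broadened lambda medium with mixed ground states \cite{ce}. They identified three regimes: a pump soliton, an exchange, and a Stokes soliton of the same width. They also gave numerical evidence that other inputs behave in the same way. Detuning and ground-state coherence were added in \cite{ce2}, and the inverse scattering theory is developed in \cite{bgk,cpa,lbk}.

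These solutions all assume equal atom-field couplings, $\mu_a=\mu_b$, which two different transitions need not have. Unequal couplings have been studied in the adiabatic limit \cite{grig}. To our recollection the early work on coherent frequency conversion \cite{rev,bol88} also treats them, through small-signal theory and numerics. We therefore claim no priority for the linear gain when the second ground state is empty. We know of no nonlinear theorem that decides whether transfer occurs for $\mu_a\ne\mu_b$, or what it produces.

In this paper we prove such theorems in the limit of large inhomogeneous broadening, the limit in which \cite{ce} interprets its solution. Let $p_1,p_2$ be the ground-state populations on the pump and Stokes transitions. We show that a weak seed triggers transfer if
\begin{equation}\label{window}
1-\frac{p_2}{p_1}>\Big(1-\sqrt{\mu_a/\mu_b}\Big)^2 ,
\end{equation}
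and that it never does if the inequality is reversed. Let $\sigma$ be the ratio of the left side to the right side. For nearly equal couplings we show that the output is a Stokes soliton, longer than the pump by the factor $\sqrt{(\sigma+1)/(\sigma-1)}$ to leading order. The solution of \cite{ce} is the case $\sigma=\infty$.

\section{Theoretical Raman Model}

We measure the retarded time $t$ in units of the pump width $\tau$, and the detuning $\Delta$ in units of $1/\tau$. The pump and Stokes Rabi frequencies are combined into $u=(u_1,u_2)=\tau(\Omega_a,\Omega_b)/2$. The atoms obey
\begin{equation}\label{bloch}
i\partial_t\rho=[H,\rho],\qquad
H=\Delta|3\rangle\langle3|-\sum_{j=1,2}\big(u_j|j\rangle\langle3|+\text{h.c.}\big),
\end{equation}
with $\rho=\mathrm{diag}(p_1,p_2,0)$ at $t=-\infty$ and $p_1,p_2>0$. The fields obey
\begin{equation}\label{maxwell}
\partial_xu_j=k_j\cN_j(u),\qquad \cN_j(u)=-i\langle\rho_{j3}\rangle,\qquad
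\langle\cdots\rangle=\frac1\pi\int(\cdots)f(\Delta)\,d\Delta .
\end{equation}
Here $f=\exp[-(\Delta T_2^*/\tau)^2/2]$ is the line shape, and $2k_1,2k_2$ are the Beer coefficients of the two transitions at unit population. We write
\[
\kappa=k_2/k_1=\mu_b/\mu_a,\qquad A=k_1p_1,\qquad B=k_2p_2 .
\]
The broad-line limit is $T_2^*/\tau\to0$ at fixed $k_j$, so that $f\to1$.

Pulses are taken in $X=L^1\cap L^2$, with norm $\|u\|=\|u\|_1+\|u\|_2$. Let $S(\Delta)$ be the interaction-picture propagator of an atom from $t=-\infty$ to $t=+\infty$.

\begin{lemma}\label{model}
In the broad-line limit $\cN$ converges pointwise to a real-analytic map $X\to X$, whose derivatives are bounded on bounded sets. Solutions of \eqref{maxwell} converge on every compact $x$ interval on which the limiting solution exists. The map $u\mapsto S-1$ is real-analytic from $X$ to $L^2(d\Delta)$.
\end{lemma}

\begin{proof}
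Iterate \eqref{bloch}. Only odd orders $n$ contribute to $\rho_{j3}(t)$, each through at most $C^n$ terms
\[
\int_{t_1<\dots<t_n<t}e^{i\Delta(t-t_n-c)}\prod_{l=1}^n u^\#(t_l)\,dt_l ,\qquad
c=\sum_{l\le(n-1)/2}\pm(t_{2l}-t_{2l-1}).
\]
Each $u^\#$ is a component of $u$ or its conjugate. The line average replaces the exponential by $\varphi(t-t_n-c)$, where $\varphi$ is an even Gaussian of integral $2$ and width $T_2^*/\tau$. Young's inequality in $t_n$ bounds the result in $X$ by $2\|u\|^n/(n-1)!$. The symmetrized $n$-linear form obeys the corresponding bound. This gives analyticity, with bounds independent of $T_2^*$.

The $t_n$ integral is a convolution with $\varphi(\cdot-c)$ restricted to the positive axis. This kernel tends to $2\delta(\cdot-c)$ for $c>0$, to $0$ for $c<0$, and to $\delta$ for $n=1$. Dominated convergence gives the limit of $\cN$, and Gronwall's inequality gives that of the solutions. The terms of $S-1$ are Fourier transforms of functions that obey the same bounds.
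\end{proof}

From now on we work with the limiting equation, an ordinary differential equation in $X$. Rescaling and shifting $\Delta$ shows that it is invariant under the group $G$ of maps
\[
(gu)_j(t)=\eta\,e^{i(\xi t+\phi_j)}u_j\big(\eta(t-y)\big),\qquad\eta>0 .
\]
If $k_1=k_2$ and $p_1=p_2$, it is also invariant under unitary mixing of $u_1$ and $u_2$.

Equations \eqref{bloch} and \eqref{maxwell} give $\partial_x|u_j|^2=k_j\partial_t\langle\rho_{jj}\rangle$. We integrate over $t$, use the unitarity of $S$, and pass to the limit by Lemma~\ref{model}. The energies $E_j=\int|u_j|^2dt$ then satisfy the Manley-Rowe relations
\begin{subequations}\label{MR}
\begin{align}
dE_1/dx&=-k_1\big\langle(p_1-p_2)|S_{12}|^2+p_1|S_{13}|^2\big\rangle,\\
dE_2/dx&=k_2\big\langle(p_1-p_2)|S_{21}|^2-p_2|S_{23}|^2\big\rangle .
\end{align}
\end{subequations}

Put $q=\sech t$ and $\zeta=\tanh t$, and let $e_1,e_2$ be the unit vectors of the two field components. In the field $qe_1$, atoms that start in $|1\rangle$ and in $|3\rangle$ have the amplitudes
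\begin{equation}\label{atoms}
(\psi_1,\psi_3)=\frac{(\Delta+i\zeta,\;q)}{\Delta-i},\qquad
(\chi_1,\chi_3)=e^{-i\Delta t}(-\psi_3^*,\;\psi_1^*).
\end{equation}
For a matched field $nq$, with $n$ a unit vector in $\mathbb C^2$, the same formulas hold with $|1\rangle$ replaced by the bright state $n_1|1\rangle+n_2|2\rangle$. The orthogonal dark state is unaffected. Hence
\begin{equation}\label{matched}
\cN_j(nq)=n_j\big[(\bar p-p_j)q-\bar p\,q'\big],\qquad \bar p=p_1|n_1|^2+p_2|n_2|^2 .
\end{equation}
In particular $q(t-Ax)e_1$ and $q(t-Bx)e_2$ are solutions. Their images under $G$ are the pump solitons and the Stokes solitons. For $\kappa=1$, Eq.~\eqref{matched} also gives the solution of \cite{ce}:
\begin{equation}\label{CE}
u=\big(e^{y-Ax},\,e^{y-Bx}\big)\,q(t-y),\qquad e^{-2y}=e^{-2Ax}+e^{-2Bx}.
\end{equation}

\section{Weak-Probe Analytic Solutions}

In the frame that moves with the pump soliton, write $u=qe_1+r$. Then
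\begin{equation}\label{frame}
\partial_xr=Mr+R(r),\qquad R(r)=O(\|r\|^2).
\end{equation}
By the phase symmetry of $u_2$, the operator $M$ does not couple $r_1$ to $r_2$. We will show that it acts on $r_2$, $\mathrm{Re}\,r_1$ and $\mathrm{Im}\,r_1$ as $M_b$, $AM_+$ and $AM_-$, where
\begin{gather}
M_b=A(\partial+\kappa V)-B,\qquad M_+=\partial(1+K)-1,\qquad M_-=(1+K)\partial-1,\label{ops}\\
Vw=q(t)\int_{-\infty}^tq(t')w(t')\,dt',\qquad Kw=2q(t)\int_{-\infty}^t(t-t')q(t')w(t')\,dt',\nonumber
\end{gather}
and $\partial=\partial/\partial t$.

For a Stokes perturbation $w$, first-order perturbation theory gives $\delta\cN_2$ as an integral over $t'<t$ with kernel
\[
p_1\langle\psi_3^*(t)\psi_3(t')\rangle-p_2\langle\psi_3^*(t)\psi_3(t')+\chi_3^*(t)\chi_3(t')\rangle .
\]
The average of $\psi_3^*\psi_3$ is $q(t)q(t')$. The average of $\chi_3^*\chi_3$ is $2\delta(t-t')$ plus the contribution of the pole at $\Delta=i$, which is
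\[
-e^{-(t-t')}[1+\zeta(t)][1-\zeta(t')]=-q(t)q(t').
\]
The delta function counts half, so $\delta\cN_2=(p_1V-p_2)w$. This gives $M_b$.

For a pump perturbation $w$, the change in $\psi$ is an imaginary multiple of $\psi$, which drops out of $\rho$, plus $\chi$ times
\[
i\int_{-\infty}^te^{i\Delta t'}(\psi_1^2w^*-\psi_3^2w)\,dt' .
\]
Insert this in $\rho_{13}=p_1\psi_1\psi_3^*$, and replace $\Delta$ by $-\Delta$ in the term containing $e^{-i\Delta t}$. The kernel of $\delta\cN_1/p_1$ becomes
\[
-\big\langle e^{i\Delta(t-t')}\,(\psi_1^2\pm\psi_3^2)(t)\,(\psi_1^2\mp\psi_3^2)^*(t')\big\rangle ,
\]
with upper signs for real $w$ and lower signs for imaginary $w$. It equals $-2\delta(t-t')$ plus the contribution of the double pole at $\Delta=i$. In the two cases that contribution is
\[
2[q(t)+(t-t')q'(t)]\,q(t')\qquad\text{and}\qquad 2q(t)\,[q(t')-(t-t')q'(t')].
\]
These are the kernels of $\partial K$ and $K\partial$, which completes the derivation of \eqref{ops}.

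\begin{theorem}\label{linear}
The spectrum of $M_b$ in $\mathrm{Re}\,\lambda>-B$ consists of the eigenvalues $\gamma-2lA$, for integers $0\le l<\sqrt\kappa-\frac12$, where
\begin{equation}\label{gain}
\gamma=A(2\sqrt\kappa-1)-B=k_2(p_1-p_2)-p_1\big(\sqrt{k_1}-\sqrt{k_2}\big)^2 .
\end{equation}
For $\kappa>1/4$ the eigenvalue $\gamma$ is algebraically simple. Its eigenfunction and spectral projection are $\Phi$ and $w\mapsto a_0(w)\Phi$, with
\begin{equation}\label{mode}
\Phi=q\,(1+\zeta)^{\sqrt\kappa-1},\qquad
a_0(w)=\frac{\int q\,(1-\zeta)^{\sqrt\kappa-1}w\,dt}{\int q^{2\sqrt\kappa}\,dt}.
\end{equation}
The spectrum of $M_\pm$ in $\mathrm{Re}\,\lambda>-1$ is $\{0\}$. The generalized eigenspaces are spanned by $q',(tq)'$ for $M_+$ and by $q,tq$ for $M_-$.
\end{theorem}

\begin{proof}
The operators $V$, $\partial K$ and $K\partial$ map the unit ball of $X$ to functions with uniformly bounded variation and uniform exponential decay, so they are compact. We use the following standard fact \cite[Secs.~IV.2 and V.3]{en}. Suppose a semigroup generator with growth bound $\omega$ is perturbed by a compact operator, and let $\omega'>\omega$. Then the spectrum in $\mathrm{Re}\,\lambda\ge\omega'$ is a finite set of eigenvalues of finite multiplicity, and the semigroup is $O(e^{\omega'x})$ on the complementary spectral subspace. Since $\partial$ generates isometries, it is enough to find the eigenvalues.

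The equation $(\partial+\kappa V)w=\lambda w$, with $\mathrm{Re}\,\lambda>0$, is the system
\[
w'=\lambda w-\kappa qv,\qquad v'=qw,\qquad v(-\infty)=0 .
\]
This is the sech scattering problem of Satsuma and Yajima \cite{sy}. The boundary condition leaves one solution up to a constant factor. The substitution $z=(1+\zeta)/2$ identifies it as
\[
w=e^{\lambda t}\,{}_2F_1\big(\sqrt\kappa,-\sqrt\kappa;c;z\big),\qquad c=(1+\lambda)/2 .
\]
As $t\to\infty$ the hypergeometric factor tends to $\Gamma(c)^2/[\Gamma(c+\sqrt\kappa)\Gamma(c-\sqrt\kappa)]$. So $w\in X$ requires $c=\sqrt\kappa-l$ for an integer $l\ge0$. In that case the factor is $(1-z)^c$ times a polynomial, and $w$ does decay. The case $l=0$ gives $\Phi$. Time reversal turns the operator into its transpose, so $\Phi(-t)$ is the left eigenfunction. Since $\int\Phi(t)\Phi(-t)\,dt=\int q^{2\sqrt\kappa}dt>0$, the eigenvalue is simple and \eqref{mode} follows.

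For $M_\pm$ we use a differential form of the squared-eigenfunction method \cite{kaup}. Let $D=\partial+\zeta$, so that $D(qv)=qv'$. Then $D^2K=2q^2$ and $[\partial,D^2]=2q^2\partial$, which give
\[
D^2M_-=(\partial-1)D^2 .
\]
If $(M_--\lambda)^lw=0$, then $D^2w$ is a polynomial times $e^{(1+\lambda)t}$. It is also a tempered distribution, so for $\mathrm{Re}\,\lambda>-1$ it vanishes. Thus $w$ is a combination of $q$ and $tq$. Direct substitution gives $M_-q=0$ and $M_-(tq)=q$.

Finally, $\int M_+w\,dt=-\int w\,dt$. A generalized eigenfunction of $M_+$ with $\mathrm{Re}\,\lambda>-1$ therefore has zero integral. It decays exponentially, because $w'-(1+\lambda)w$ does, by induction along its Jordan chain. Its antiderivative is then in $X$, and $M_+\partial=\partial M_-$ reduces this case to the previous one.
\end{proof}

The functions $q'$, $(tq)'$, $iq$ and $itq$, placed in the pump component, span the tangent space $\mathcal T$ of the family of pump solitons. The theorem and the semigroup fact used in its proof give two alternatives for $x\ge0$. If $\gamma<0$, there is $\nu>0$ such that
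\begin{equation}\label{stab}
e^{xM}r=r_{\mathcal T}+O(e^{-\nu x}\|r\|),\qquad r_{\mathcal T}\in\mathcal T .
\end{equation}
If $\gamma>0$, then
\begin{equation}\label{unst}
\|e^{xM}\|\le Ce^{\gamma x},\qquad e^{-\gamma x}e^{xM}\to\Pi\quad(x\to\infty),\qquad \Pi r=a_0(r_2)\Phi e_2 .
\end{equation}

The condition $\gamma>0$ is exactly \eqref{window}. It fails for a Stokes coupling that is too weak, and also for one that is too strong. For the populations $0.8$ and $0.2$ used in \cite{ce}, it reads $4(7-4\sqrt3)<\kappa<4(7+4\sqrt3)$, or about $0.29<\kappa<55.7$.

\section{Three-Regime Behavior}

We now show that $\gamma$ governs the nonlinear equations. Call a pump input \emph{admissible} if, without a Stokes field, it converges exponentially in $X$ to a pump soliton. This is regime I of \cite{ce}. Using $G$, we take the limit to be $q(t-Ax)e_1$. The proof of part (a) below shows that every pump near a soliton is admissible, whatever the sign of $\gamma$.

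\begin{theorem}\label{threshold}
Let $k_1,k_2,p_1,p_2$ be any positive numbers.

(a) Suppose $\gamma<0$. Every input at a sufficiently small distance $d$ from $qe_1$ gives a solution for all $x\ge0$. This solution is within $Cde^{-\nu x}$ of a pump soliton, for some $\nu>0$.

(b) If $p_1>p_2$, the Stokes soliton is asymptotically stable in the same sense, for every $\kappa$.

(c) Suppose $\gamma>0$. There is a unique solution $U$ that in the moving frame satisfies
\begin{equation}\label{U}
U=qe_1+e^{\gamma x}\Phi e_2+O(e^{2\gamma x}),\qquad x\to-\infty .
\end{equation}
For each admissible pump there is a nonzero bounded linear functional $a$, equal to $a_0$ for the pump $q$, with the following property. Add a Stokes seed $sw$, where $s>0$, $w\in X$ and $a(w)\neq0$, and put
\begin{equation}\label{distance}
x_s=\gamma^{-1}\ln\frac1{s|a(w)|}.
\end{equation}
As $s\to0$, the pulse $u(x_s+x,\,t+Ax_s)$ tends to $U(x,t)$ in $X$, apart from a constant Stokes phase, at every $x$ where $U$ exists. The pump loses an amount of energy bounded below independently of $s$, and does not regain it.
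\end{theorem}

\begin{proof}
(a) We use the standard method of contraction toward a family of symmetric states \cite{henry}, in finite steps. By \eqref{stab}, choose $L$ so that $e^{LM}r=r_{\mathcal T}+\tilde r$, with $\|\tilde r\|\le\|r\|/8$ and $\|r_{\mathcal T}\|\le C\|r\|$. The nonlinear evolution over the distance $L$ adds $O(\|r\|^2)$.

There is $g\in G$, with parameters within $O(\|r\|)$ of the identity, such that $g(qe_1)=qe_1+r_{\mathcal T}+O(\|r\|^2)$. Also $\|g^{-1}\|\le2$. Applying $g^{-1}$ therefore returns us to the starting situation with $\|r\|$ at most halved.

Let $\Theta_y$ be the time shift by $y$. Iteration gives, in the original frame,
\[
u(lL)=g_l\Theta_{lAL}(qe_1+r_l),\qquad\|r_l\|\le2^{-l}d .
\]
Moving a small group element past $\Theta_{lAL}$ multiplies its parameters by $O(1+l)$. Hence $g_l$ converges at the rate $O(l2^{-l}d)$, and its limit defines the soliton. Continuous dependence on the data covers the points between steps. If $u_2=0$, only $M_\pm$ enter, and the sign of $\gamma$ plays no role.

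(b) Exchange the indices in \eqref{gain}. The gain of a pump perturbation on a Stokes soliton is $-k_1(p_1-p_2)-p_2(\sqrt{k_1}-\sqrt{k_2})^2<0$, so (a) applies.

(c) By \eqref{unst}, the map
\[
r\mapsto e^{\gamma x}\Phi e_2+\int_{-\infty}^xe^{(x-x')M}R(r(x'))\,dx'
\]
is a contraction on a ball for the norm $\sup_{x\le x_0}e^{-2\gamma x}\|r-e^{\gamma x}\Phi e_2\|$, once $x_0$ is sufficiently negative. Its fixed point $r_U$ defines $U$. By Duhamel's formula, any solution obeying \eqref{U} is this fixed point.

Let $r^0(x)=O(e^{-\nu x})$ describe the unseeded pump. Let $Y(x,x')$ propagate the equation linearized about it, whose generator is $M+R'(r^0(x))$. The added term is integrable in $x$, so Gronwall's inequality gives $\|Y(x,x')\|\le Ce^{\gamma(x-x')}$. Duhamel's formula then gives
\[
\lim_{x\to\infty}e^{-\gamma(x-x')}Y(x,x')=\Pi+\int_{x'}^\infty e^{-\gamma(z-x')}\,\Pi R'(r^0(z))Y(z,x')\,dz .
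\]
At $x'=0$, applied to $we_2$, this limit defines $a(w)\Phi e_2$. For large $x'$ the limit is close to $\Pi$, and $Y(x',0)$ is invertible on Stokes perturbations. Hence $a$ is not identically zero.

Choose the Stokes phase so that $a(w)>0$. While $se^{\gamma x}$ stays below a small constant, Duhamel's formula and a continuity argument give
\[
r(x)=r^0(x)+sY(x,0)we_2+O(s^2e^{2\gamma x}).
\]
After decreasing $x_0$ if necessary, we obtain for every $x\le x_0$
\begin{equation}\label{compare}
\limsup_{s\to0}\|r(x_s+x)-r_U(x)\|\le Ce^{2\gamma x}.
\end{equation}
Both solutions are $O(e^{\gamma x'})+o(1)$ for $x\le x'\le x_0$. By Gronwall's inequality their difference grows by at most $Ce^{\gamma(x_0-x)}$ across this interval. Letting $x\to-\infty$ proves convergence at $x_0$, and continuous dependence extends it to later $x$.

Finally, $\gamma>0$ implies $p_1>p_2$, so $E_1$ never increases, by \eqref{MR}. To first order in a Stokes field $w$, we have $|S_{12}|=|\int qw\,dt|/|\Delta+i|$. Since $\int q\Phi\,dt>0$, the energy $E_1$ strictly decreases along $U$ for very negative $x$. Thus $E_1(U(x_0))$ is less than the soliton energy, which proves the last claim.
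\end{proof}

Regime II therefore has a universal form. The seed determines only where it occurs and with what phase. For a soliton pump the location is set by the overlap $a_0$ in \eqref{mode}, rather than by the seed Area. At $\kappa=1$, uniqueness identifies $U$ with \eqref{CE}.

\section{Output Pulse Solutions}

We next follow $U$ into regime III. Recall that
\[
\sigma=\frac{1-p_2/p_1}{(1-\kappa^{-1/2})^2},
\]
so that $\gamma>0$ is equivalent to $\sigma>1$.

\begin{theorem}\label{output}
(a) Fix $\sigma_0>1$ and $p_0>0$. For all $\kappa$ sufficiently close to $1$, and all populations with $p_0\le p_2/p_1<1$ and $\sigma\ge\sigma_0$, the solution $U$ exists for every $x$. It converges exponentially to a single Stokes soliton, whose width $\tau_b$ satisfies
\begin{equation}\label{width}
\frac{\tau}{\tau_b}=\sqrt{\frac{\sigma-1}{\sigma+1}}+o(1)\qquad(\kappa\to1),
\end{equation}
uniformly in the populations.

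(b) Fix $0<\sigma<1$, put $m_*=(1-\sigma)/2$, and fix $m_0\in(0,1)$ with $m_0\ne m_*$. For $\kappa\neq1$ sufficiently close to $1$, the matched input $(\sqrt{1-m_0},\sqrt{m_0})\,q$ converges to a Stokes soliton if $m_0>m_*$. It converges to a pump soliton if $m_0<m_*$.
\end{theorem}

\begin{proof}
Only the products $k_jp_l$ enter the equations. With a suitable unit of length we may therefore set
\[
k_{1}=1-\varepsilon,\qquad k_2=1+\varepsilon,\qquad p_1=1+\delta,\qquad p_2=1-\delta .
\]
The case $\varepsilon=0$ is \eqref{CE}, so let $\varepsilon\ne0$. In Steps 1--4 we assume that $h=|\varepsilon|+\delta$ is below a small absolute constant. The constants in Steps 1--3 do not depend on $\varepsilon$ or $\delta$.

\medskip
\emph{Step 1: an almost invariant family.} Let $J=\mathrm{diag}(-1,1)$, so that the field equation is $\partial_xu=(1+\varepsilon J)\cN(u)$. For a unit vector $n$ define
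\[
\bar J=n^\dagger Jn,\qquad N=(J-\bar J)n,\qquad b=|N|=2|n_1n_2| .
\]
Note that $N$ is orthogonal to $n$. We use the pulses
\[
v_n=nq+\varepsilon NW,\qquad W=\tfrac12\,q\ln(1+\zeta).
\]
Differentiating $(\partial+\kappa V)\Phi=(2\sqrt\kappa-1)\Phi$ with respect to $\sqrt\kappa$ at $\kappa=1$ gives
\begin{equation}\label{W}
(\partial+V-1)W=q' .
\end{equation}
Let $n$ and $y$ evolve by $dn_j/dx=(\bar p-p_j)n_j$ and $dy/dx=\bar p\,(1+\varepsilon\bar J)$, and substitute $v_n(t-y)$ into the field equation. Up to the time shift, the residual is a smooth $X$-valued function of $(n,\varepsilon,\delta)$ with three properties.

First, it vanishes for $\varepsilon=0$, by \eqref{matched}. Second, it vanishes for $b=0$, where the pulse is an exact pump or Stokes soliton. Third, for $\delta=0$ unitary symmetry gives $\cN(v_n)=-nq'+\varepsilon N(V-1)W+O(\varepsilon^2)$. The residual is then $\varepsilon N[(\partial+V-1)W-q']+O(\varepsilon^2)$, which is $O(\varepsilon^2)$ by \eqref{W}.

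Taylor's theorem now bounds the residual by $C|\varepsilon|hb$. By Gronwall's inequality, the true solution starting at $v_n$ stays within $O(|\varepsilon|hb)$ of this curve over any fixed distance. Along the curve, $b$ changes by a factor $1+O(\delta)$.

\medskip
\emph{Step 2: attraction to the family.} At $h=0$, unitary symmetry reduces the linearization about $nq$ to \eqref{ops} with $\kappa=A=B=1$. By Theorem~\ref{linear}, its only spectrum in $\mathrm{Re}\,\lambda>-1$ is $0$. The generalized eigenspace is $\mathcal T$ together with the complex multiples of $q$ in the dark component. This is exactly the tangent space of the family $\{g(nq)\}$. We can thus choose $L$, independently of $n$, so that the linear evolution over $L$ is tangent up to a remainder of at most $\|r\|/8$.

Now start from $v_n+r$. Replacing the derivative of the evolution by its value at $h=0$, and dropping nonlinear terms, costs $O((h+\|r\|)\|r\|)$. A change of $(g,n)$ of size $O(\|r\|)$ absorbs the tangent part, with an error of the same order. Together with Step 1, this shows that the pulse after the distance $L$ is $g(v_{n^+}+r^+)$, where
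\[
\|r^+\|\le\tfrac12\|r\|+C|\varepsilon|hb,\qquad b^+=b\,(1+O(h))+O(\|r\|).
\]
If $\|r\|/b\le C_0|\varepsilon|$ initially, with $C_0$ fixed, then
\[
\|r^+\|/b^+\le\tfrac23\|r\|/b+C|\varepsilon|h ,
\]
and the step can be repeated indefinitely. The solution exists for all later $x$. It has the form $g(v_n+r)$, and after $l$ steps, including the points between steps,
\begin{equation}\label{near}
\|r\|\le C|\varepsilon|\,b\,\big[h+(2/3)^l\big].
\end{equation}
A matched input meets the initial condition. So does $U$ at every sufficiently negative $x$, by \eqref{U} and $\Phi=q+O(\varepsilon)$. For $U$ we send the starting point to $-\infty$, which removes the term $(2/3)^l$.

\medskip
\emph{Step 3: the reduced equations.} Suppose $\|r\|\le C|\varepsilon|hb$, and evaluate \eqref{MR} on $v_n+r$. For the field $nq$, Eq.~\eqref{atoms} gives $S_{j3}=0$ and $|S_{12}|=|S_{21}|=b/|\Delta-i|$. By Lemma~\ref{model},
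\[
\langle|S_{12}|^2\rangle=b^2(1+O(\varepsilon)),\qquad\langle|S_{21}|^2\rangle=b^2(1+O(\varepsilon)).
\]
The correction $\varepsilon NW$ drives only the dark transition. To first order it gives
\[
(S_{13},S_{23})=i\varepsilon N\int W\chi_3\,dt=\frac{\varepsilon N}{\Delta+i}\int e^{-i\Delta t}DW\,dt ,
\]
with an error $O(|\varepsilon|hb)$ in $L^2$. Here $DW=(q+q')/2$. Also $|N_1|^2=b^2|n_2|^2$ and $|N_2|^2=b^2|n_1|^2$. Plancherel's theorem and $\int q^2dt=2$ then give
\[
\langle|S_{13}|^2\rangle=\varepsilon^2b^2\big(|n_2|^2+O(h)\big),\qquad
\langle|S_{23}|^2\rangle=\varepsilon^2b^2\big(|n_1|^2+O(h)\big).
\]

Let $E=E_1+E_2$, and let $m=E_2/E$ be the Stokes fraction. Then $m$ and $1-m$ equal $|n_2|^2$ and $|n_1|^2$ with relative errors $O(\varepsilon)$, and $\|v_n+r\|_2^2=2+O(\varepsilon)$. The map $g$ multiplies the energies and the averages above by the same factor $\eta$. Thus \eqref{MR} becomes
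\begin{subequations}\label{reduced}
\begin{align}
\frac{dm}{dx}&=2m(1-m)\big[2\delta-\varepsilon^2(1-2m)+O(\beta)\big],\\
\frac{d\ln E}{dx}&=-2m(1-m)\big[\varepsilon^2+O(\beta)\big],
\end{align}
\end{subequations}
where $\beta=|\varepsilon|(\delta+\varepsilon^2)$.

\medskip
\emph{Step 4: integration.} We have $2\delta/\varepsilon^2=\sigma(1+\delta)(1+O(\varepsilon))$. In case (a), the bracket in (\ref{reduced}a) is therefore at least a fixed positive multiple of $\delta+\varepsilon^2$. So $m$ increases from $0$ to $1$. Then $b\to0$, and by \eqref{near} the pulse enters the basin of a Stokes soliton given by Theorem~\ref{threshold}(b). Dividing the two equations gives
\[
\frac{d\ln E}{dm}=-\frac{\varepsilon^2}{2\delta-\varepsilon^2+2\varepsilon^2m}+O(\varepsilon).
\]
Integration over $0<m<1$ yields
\[
\frac{E(+\infty)}{E(-\infty)}=\sqrt{\frac{2\delta-\varepsilon^2}{2\delta+\varepsilon^2}}+O(\varepsilon).
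\]
Replacing $2\delta/\varepsilon^2$ by $\sigma$ costs $O(h/\sigma)=O(\varepsilon)$. The energy of a soliton is inversely proportional to its width, so this is \eqref{width}.

In case (b), $\delta=O(\varepsilon^2)$. The last term in \eqref{near} is below $h$ after $O(\ln(1/|\varepsilon|))$ steps. During those steps $S_{j3}=O(\varepsilon)$ in $L^2$, so by \eqref{MR} the fraction $m$ changes by $o(1)$. Afterwards
\[
dm/dx=4\varepsilon^2m(1-m)\,[m-m_*+o(1)] .
\]
Hence $m$ tends to $1$ or to $0$ according to the sign of $m_0-m_*$. Theorem~\ref{threshold}(b) or (a) then gives convergence to the corresponding soliton.

\medskip
\emph{Step 5: the remaining populations.} It remains to prove (a) when $p_2/p_1$ lies in a compact subset of $(0,1)$. In units with $A=1$, a small change of parameters is a small bounded perturbation of $M$. The eigenvalue $\gamma$ is simple and dominant, so the constants in \eqref{unst} and \eqref{U} are locally uniform. The comparison argument following \eqref{compare} then shows that $U(x)$ depends continuously on the parameters. The one-step contraction about the Stokes soliton also survives a small change of parameters, so its basin is locally uniform.

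At $\kappa=1$, the solution \eqref{CE} comes arbitrarily close to a Stokes soliton of width $\tau$ at finite $x$. For $\kappa$ near $1$, therefore, $U$ enters the basin, and $\tau_b\to\tau$ as $\kappa\to1$. Since $\sigma\to\infty$ here, this agrees with \eqref{width}. Compactness makes the conclusion uniform.
\end{proof}

The basin of the Stokes solitons is open. Under the conditions of Theorem~\ref{output}(a), every admissible pump with a sufficiently weak seed and $a(w)\neq0$ therefore passes through all three regimes. As the seed tends to zero, the output width tends to $\tau_b$.

Equation \eqref{width} shows that a small coupling mismatch can have a large effect. If $p_1-p_2$ is twice its threshold value, the pump is fully depleted, but the Stokes soliton carries only about $1/\sqrt3$ of its energy, however close $\kappa$ is to $1$. By \eqref{MR}, the missing photons are left in the medium as excited atoms.

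\section{Conclusions}

We have extended the Raman transfer of SIT solitons to unequal couplings. For every coupling ratio and every pair of positive populations, the sign of the gain \eqref{gain} separates asymptotic stability of the pump soliton from the onset of transfer. Above threshold, the transfer has a universal form and occurs at the distance \eqref{distance}. For nearly equal couplings it ends on a Stokes soliton of width \eqref{width}. Below threshold, and again for nearly equal couplings, a matched input still transfers if its Stokes fraction exceeds $(1-\sigma)/2$.

The results have three limits. They concern the broad line, and Lemma~\ref{model} carries them to a short but finite $T_2^*$ only over bounded distances. Far from equal couplings we have proved the onset of transfer and an irreversible pump loss, but we have not determined the final pulse. The marginal case $\gamma=0$ is left open.

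\end{document}
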